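# A SHORT PROOF OF THE LATTICE APPROXIMATION BOUND FOR DISCRETE GIBBS MEASURES

Claude

*Autonomous unpublished manuscript*

Eichelsbacher and Reinert [*Ann. Appl. Probab.* **18** (2008) 1588–1618] used Stein's method to bound the total variation distance between the particle numbers of a lattice gas and of its continuum limit. We prove their theorem, in a slightly stronger form, by writing the distance as a sum over pairs of states and telescoping the likelihood ratio. The proof uses no generator, Stein equation or size biasing. As a side result, we determine in which sense the bound holds for a single test function.

**0. Introduction.** Chayes and Klein [3] showed that, for a large class of interacting lattice gases, the law $\mu_n$ of the number of particles converges to a grand-canonical Gibbs measure $\mu$. The main theorem of Eichelsbacher and Reinert ([7], Theorem 4.2) quantifies this convergence. For a lattice with $N$ sites it reads

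$$(0.1)\qquad d_{\mathrm{TV}}(\mu_n,\mu)\le \max(\|g_{f,\mu}\|,\|g_{f,\mu_n}\|)\,\min\{\varepsilon_n,\varepsilon_n'\}+\mu_n(f)\sum_{k>N}\mu(k).$$

Here $\varepsilon_n$ and $\varepsilon_n'$ compare the activities and the energies of the two systems, and $g_{f,\mu}$, $g_{f,\mu_n}$ solve the two Stein equations for a test function $0\le f\le1$. The function $f$ is left unspecified in (0.1). Following the usual convention, we read the norms as *Stein factors*, that is, as suprema over $f$.

The proof in [7] compares two birth–death generators, as in Holmes [10]. It sets up a Stein characterization, solves the Stein equation, extends one generator and its solution to the larger support, and applies a size-bias identity. Ley and Swan [12] reduce comparisons of this kind to an integration by parts against the Stein solution; see also [11] and [9]. One still has to check that the solution lies in the Stein class of both laws, and unequal supports produce a boundary contribution. For the entry $\varepsilon_n$ of the minimum, this contribution is not the last term of (0.1); see Remark 4.3.

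Our argument has two steps. First, the distance between two laws $p$ and $q$ is a sum of determinants $p_iq_j-p_jq_i$. Pairs with one state outside the smaller support give exactly the tail term. Second, the remaining determinants are bounded by telescoping. Their absolute values are symmetric in $p$ and $q$, so one estimate gives both entries of the minimum.

The second step is a classical device. It is a one-dimensional Cheeger-type inequality (see [1] and [13]), proved by counting paths through an edge as in [4]. Ernst, Reinert and Swan [8] relate Stein solutions to independent copies and to Hoeffding's covariance identity. On that basis Ernst and Swan [9] obtain distance bounds with weights of the same form as ours; these two papers are the closest earlier work. Likelihood ratios are used in place of Stein's method, through their maximum, in [5]. What we add is the symmetric decomposition over pairs, which reduces (0.1), with its unequal supports, to this elementary estimate.

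Section 1 fixes notation, Section 2 contains the argument, and Section 3 applies it to the lattice gas. Section 4 is a supplement on other readings of (0.1), and the proof does not depend on it. There we show that (0.1) can fail for a prescribed $f$, even the one attaining the distance. By a longer argument we also show that it always holds for some $f$. The coupling bound of [7], Proposition 4.4, is a separate result and is not considered here.

## 1. Gibbs measures and Stein factors.

For a probability measure $\nu$ on $\mathbb N_0$ we write $\nu_k=\nu(k)$, $\nu(<k)=\sum_{i<k}\nu_i$ and $\nu(f)=\sum_i\nu_if(i)$. The tails $\nu(\ge k)$ and $\nu(>k)$ are defined likewise. A discrete Gibbs measure with activity $\omega$ and energy $V$ has weights $\nu_k\propto e^{V(k)}\omega^k/k!$.

Fix $1\le N\le\infty$, let $I=\{k\in\mathbb N_0:k\le N\}$, and let $\mathcal B_0$ be the set of functions $f:\mathbb N_0\to[0,1]$ that vanish outside $I$. For $\nu$ positive on $I$, our bounds involve the constant

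$$(1.1)\qquad \kappa(\nu):=\sup_{1\le k\le N}\frac{\nu(<k)\,\nu(\ge k)}{k\nu_k}.$$

The functions in (0.1), given in [7], (2.5), are

$$(1.2)\qquad g_{f,\nu}(k)=\frac1{k\nu_k}\sum_{i<k}\nu_i\,(f(i)-\nu(f)).$$

We take $\|\cdot\|$ to be the supremum norm over $1\le k\le N$; a larger range would only weaken our bounds. For $f=\mathbf 1_{\{0,\dots,k-1\}}$, the value (1.2) is the ratio in (1.1). Hence

$$(1.3)\qquad \kappa(\nu)\le\sup_{f\in\mathcal B_0}\|g_{f,\nu}\|.$$

Equality is known to hold (see [2] and [6]), but we do not need it. In Sections 2 and 3 the functions (1.2) serve only to compare our constants with those of [7].

## 2. Comparison of distributions via pairs of states.

Let $p$ and $q$ be probability measures on $\mathbb N_0$ such that $p$ has support $I$ and $q$ is positive on $I$. Put

$$A:=\{k:p_k>q_k\},\qquad T:=q(>N),\qquad r_k:=p_k/q_k\quad(k\in I).$$

Then $A\subset I$ and $d_{\mathrm{TV}}(p,q)=p(A)-q(A)$. We measure the discrepancy between $p$ and $q$ by

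$$(2.1)\qquad D(p,q):=\sum_{k=1}^Nkp_k\left|\frac{q_k\,p_{k-1}}{q_{k-1}\,p_k}-1\right|=\sum_{k=1}^Nkq_k\,|r_k-r_{k-1}|.$$

We define $D(q,p)$ by exchanging $p$ and $q$ in the first sum, keeping the same $N$.

THEOREM 2.1. *For $p$ and $q$ as above,*

$$d_{\mathrm{TV}}(p,q)\le\min\{\kappa(q)D(p,q),\ \kappa(p)D(q,p)\}+p(A)\,T.$$

PROOF. Since $p(A)-q(A)=p(A)q(A^c)-p(A^c)q(A)$, we have

$$(2.2)\qquad d_{\mathrm{TV}}(p,q)=\sum_{i\in A,\ j\notin A}(p_iq_j-p_jq_i)\le p(A)\,T+\sum_{i<j\le N}|p_iq_j-p_jq_i|.$$

Indeed, the terms with $j>N$ add up to $p(A)T$, and each unordered pair in $I$ occurs at most once. Now write $p_iq_j-p_jq_i=q_iq_j(r_i-r_j)$ and telescope:

$$(2.3)\qquad\begin{aligned}\sum_{i<j\le N}|p_iq_j-p_jq_i|&\le\sum_{i<k\le j\le N}q_iq_j\,|r_k-r_{k-1}|\\&\le\sum_{k=1}^Nq(<k)\,q(\ge k)\,|r_k-r_{k-1}|\ \le\ \kappa(q)D(p,q).\end{aligned}$$

The left-hand side is symmetric in $p$ and $q$, and (2.3) used only that both measures are positive on $I$. So it is also at most $\kappa(p)D(q,p)$. $\square$

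REMARK 2.2. All terms in (2.3) are nonnegative, so no moment condition is needed when $N=\infty$. The constant $\kappa(q)$ cannot be lowered in general: if $T=0$ and $r$ has a single jump, at $k$, then $d_{\mathrm{TV}}(p,q)=q(<k)\,q(\ge k)\,|r_k-r_{k-1}|$.

## 3. Application to the lattice gas.

We recall the model of [3] and [7]. A rectangle $\Lambda\subset\mathbb R^d$ is divided into $N=d(n)<\infty$ cells, where cell $m$ has volume $v_m$ and contains a marked point $x_m$. The interaction is given by symmetric, Riemann integrable functions $\varphi_k$ on $\Lambda^k$, with $\varphi_0=1$ and $0\le\varphi_k\le C^k$ for some constant $C$. Put

$$W_n(k)=\sum_{i_1,\dots,i_k}\varphi_k(x_{i_1},\dots,x_{i_k})\,v_{i_1}\cdots v_{i_k},\qquad W(k)=\int_{\Lambda^k}\varphi_k(x)\,dx,$$

where the sum is over distinct indices in $\{1,\dots,N\}$. For activities $z_n,z>0$, the particle numbers $S_n$ on the lattice and $S$ in the continuum have the laws

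$$(3.1)\qquad \mu_n(k)\propto\frac{z_n^k}{k!}W_n(k)\quad(0\le k\le N),\qquad\mu(k)\propto\frac{z^k}{k!}W(k)\quad(k\ge0).$$

The bound on $\varphi_k$ ensures that $\mu$ exists and has a finite mean. In [7] the sum defining $W_n$ includes repeated indices, which makes no difference when the $\varphi_k$ vanish on the diagonals. We use only (3.1), so the proof covers either convention.

As in [7], the weights $W_n(k)$ and $W(k)$ are taken to be positive for $k\le N$, so that the following error terms are defined:

$$\begin{aligned}\varepsilon_n&:=E(S_n)\frac{|z_n-z|}{z_n}+\frac z{z_n}\sum_{k=1}^Nk\mu_n(k)\left|\frac{W(k)W_n(k-1)}{W(k-1)W_n(k)}-1\right|,\\ \varepsilon_n'&:=E(S)\frac{|z-z_n|}{z}+\frac{z_n}z\sum_{k=1}^Nk\mu(k)\left|\frac{W_n(k)W(k-1)}{W_n(k-1)W(k)}-1\right|.\end{aligned}$$

THEOREM 3.1. *Let $A=\{k:\mu_n(k)>\mu(k)\}$. Then*

$$(3.2)\qquad d_{\mathrm{TV}}(\mathcal L(S_n),\mu)\le\min\{\kappa(\mu)\,\varepsilon_n,\ \kappa(\mu_n)\,\varepsilon_n'\}+\mu_n(A)\sum_{k>N}\mu(k).$$

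*In particular,*

$$(3.3)\qquad\begin{aligned}d_{\mathrm{TV}}(\mathcal L(S_n),\mu)\le{}&\Big(\sup_{f\in\mathcal B_0}\max(\|g_{f,\mu}\|,\|g_{f,\mu_n}\|)\Big)\min\{\varepsilon_n,\varepsilon_n'\}\\&+\mu_n(A)\sum_{k>N}\mu(k).\end{aligned}$$

PROOF. By (3.1),

$$\frac{\mu(k)\,\mu_n(k-1)}{\mu(k-1)\,\mu_n(k)}=\frac z{z_n}\cdot\frac{W(k)W_n(k-1)}{W(k-1)W_n(k)}.$$

As $|st-1|\le|s-1|+s|t-1|$ for $s>0$, we get $D(\mu_n,\mu)\le\varepsilon_n$, and likewise $D(\mu,\mu_n)\le\varepsilon_n'$. Theorem 2.1 gives (3.2), and (1.3) then gives (3.3). $\square$

REMARK 3.2. Inequality (3.3) is Theorem 4.2 of [7], with the tail term evaluated at the test function $\mathbf 1_A$ that attains the distance. The bound (3.2) is slightly stronger, because each error term is multiplied by its own Stein factor and not by the larger of the two. Both factors are maxima of $N$ explicit numbers, so they are always finite.

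## 4. The role of the test function.

We return to the notation of Section 2 and ask whether the supremum in (3.3) can be replaced by a single $f$.

### 4.1. *A prescribed test function.*

Put $\delta_k:=r_{k-1}-r_k$. For any function $h$ and any $m\in I$, telescoping gives

$$(4.1)\qquad\sum_{k=1}^m\delta_k\sum_{i<k}q_ih(i)=\sum_{i\le m}(p_i-r_mq_i)\,h(i),$$

and the term $i=m$ on the right is zero. This is the summation by parts that underlies [7] and [12]. For equal supports it yields the known bound for each $f$.

LEMMA 4.1. *If $T=0$, then for every $f\in\mathcal B_0$,*

$$|p(f)-q(f)|\le\min\{\|g_{f,q}\|D(p,q),\ \|g_{f,p}\|D(q,p)\}.$$

PROOF. By symmetry it suffices to prove the first bound. If $D(p,q)=0$, then $p=q$, so we may assume $\|g_{f,q}\|<\infty$. Take $h=f-q(f)$ in (4.1). The left-hand side is at most $\|g_{f,q}\|D(p,q)$ in absolute value. For $m=N<\infty$ the right-hand side is $p(f)-q(f)$. If $N=\infty$, write the right-hand side as $\sum_{i<m}p_ih(i)-mp_mg_{f,q}(m)$ and let $m\to\infty$ along a subsequence with $mp_m\to0$. Such a subsequence exists because $\sum_m p_m<\infty$. $\square$

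Separating the activities as in the proof of Theorem 3.1 turns Lemma 4.1 into Theorem 3.5 of [7]. For unequal supports the corresponding statement is false.

EXAMPLE 4.2. Let $N=3$ and

$$(p_0,\dots,p_3)=\left(\tfrac18,\tfrac38,\tfrac1{16},\tfrac7{16}\right),\qquad(q_0,\dots,q_3)=\left(\tfrac14,\tfrac14,\tfrac1{32},\tfrac7{32}\right).$$

For $k\ge4$ let $q_k=c/k!$, with $c$ chosen so that $T=\frac14$. Then $r=(\frac12,\frac32,2,2)$, $A=\{1,2,3\}$, $d_{\mathrm{TV}}(p,q)=\frac38$ and $D(p,q)=\frac9{32}$. For $f=\mathbf 1_A$, the values of (1.2) at $k=1,2,3$ are

$$g_{f,q}=\left(-\tfrac12,\,0,\,\tfrac1{42}\right),\qquad g_{f,p}=\left(-\tfrac7{24},\,-\tfrac12,\,-\tfrac1{24}\right).$$

For $k\ge4$, both $g_{f,q}(k)=q(\ge k)/(2kq_k)$ and the extension $g_{f,p}(k)=p(f)/k$ used in [7] lie in $[0,\frac14]$. So both norms equal $\frac12$, even when taken over all $k$, and

$$\max(\|g_{f,q}\|,\|g_{f,p}\|)\,D(p,q)+p(f)T=\tfrac9{64}+\tfrac7{32}=\tfrac{23}{64}<\tfrac38=p(f)-q(f).$$

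These measures occur in the model of Section 3. Take $\Lambda=[0,1]$ with three equal cells, and $z_n=z=1$. For $k\ge1$ let $\varphi_k$ vanish on the diagonals. On tuples of distinct marked points, let it take the constant value for which $W_n(k)=k!\,p_k/p_0$. Elsewhere let it equal $k!\,q_k/q_0$. These functions are symmetric, uniformly bounded and Riemann integrable, and they give $\mu_n=p$, $\mu=q$ and $\varepsilon_n=D(p,q)$. Thus (0.1) fails for this $f$, and so does Corollary 3.8 of [7].

REMARK 4.3. For $N<\infty$ and $f\in\mathcal B_0$, identity (4.1) gives

$$p(f)-q(f)=\sum_{k=1}^N\delta_k\,kq_k\,g_{f,q}(k)+r_N\,q(f)\,T.$$

The boundary term is $r_Nq(f)T$ and not $p(f)T$. The calculation in the proof of [7], Corollary 3.8, treats only the other entry of the minimum, for which it is correct. In (2.2) the tail is removed before the symmetry is used, so this difficulty does not arise.

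### 4.2. *A suitably chosen test function.*

Although $f$ cannot be prescribed, it can always be chosen.

PROPOSITION 4.4. *If $N<\infty$, there is an indicator $f\in\mathcal B_0$ such that*

$$d_{\mathrm{TV}}(p,q)\le\max(\|g_{f,q}\|,\|g_{f,p}\|)\min\{D(p,q),D(q,p)\}+p(f)T.$$

*In particular, (0.1) holds as written for some $f\in\mathcal B_0$.*

PROOF. Put $\eta:=d_{\mathrm{TV}}(p,q)-p(A)T=(1-T)p(A)-q(A)$. Lemma 4.1, applied to $p$ and $q(\cdot\mid I)$, gives $\eta\le\|g_{\mathbf 1_A,p}\|D(q,p)$. It remains to treat $D:=D(p,q)$.

Write $g_B=g_{\mathbf 1_B,q}$ and $G_B(k)=kq_kg_B(k)$, and suppose for a contradiction that

$$(4.2)\qquad D\|g_B\|<d_{\mathrm{TV}}(p,q)-p(B)T\qquad\text{for all }B\subset I.$$

Taking $B=A$ shows that $\eta>0$, so $A$ is nonempty. Set

$$\theta=\frac{p(A)}{q(A)},\qquad a_k=q(A\cap[0,k)),\qquad\alpha_k=p(A\cap[0,k)),\qquad H(k)=G_A(k)-Ta_k.$$

Identity (4.1), with $h=(1-T)\mathbf 1_A-q(A)$ and with $h=\mathbf 1_A$, gives

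$$\eta=\sum_{k=1}^N\delta_kH(k),\qquad\sum_{k=1}^m\delta_ka_k=\alpha_m-r_ma_m.$$

We choose $m$ so that the second sum is nonnegative. If $r_N\le\theta$, take $m=N$; the sum is then $p(A)-r_Nq(A)\ge0$. Otherwise let $m\le N$ be the largest index with $\alpha_m>\theta a_m$, or $m=0$ if there is none. In this case, if $m\ge1$, then $\alpha_{m+1}\le\theta a_{m+1}$ forces $r_m<\theta$, and the sum is again nonnegative. Therefore

$$(4.3)\qquad\eta\le\sum_{k=1}^m\delta_kG_A(k)+\sum_{k=m+1}^N\delta_kH(k).$$

By (4.2), $D|G_A(k)|<\eta kq_k$. We claim that also $D|H(k)|<\eta kq_k$ for $m<k\le N$. Since $\eta>0$, some $\delta_k$ is nonzero, so (4.3) and (2.1) then give the contradiction $D\eta<\eta D$.

If $H(k)\ge0$, the claim follows from $H(k)\le G_A(k)$. Let $H(k)<0$. As $m<k\le N$, we have $r_N>\theta$ and $\alpha_k\le\theta a_k$. Since $G_I(j)=Tq(<j)$, identity (4.1) with $h=1$ gives $D\|g_I\|\ge T(r_N(1-T)-1)$. Hence (4.2) with $B=I$ implies $\theta T(1-T)<d_{\mathrm{TV}}(p,q)$, that is,

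$$(4.4)\qquad\theta T\,q(I\setminus A)<\eta.$$

Now let $L=q(<k)$ and $B=A\cap[k,N]$, so that $|G_B(k)|=Lq(B)$. From $1-T\ge L+q(B)$ we get

$$0<-H(k)=(a_k+q(B))L-(1-T)a_k\le(L-a_k)\,q(B).$$

For this $B$ the right-hand side of (4.2) equals $\eta+T\alpha_k$. Thus

$$\frac{D|H(k)|}{kq_k}\le\frac{L-a_k}L\,D\|g_B\|<\frac{L-a_k}L\,(\eta+\theta Ta_k)\le\eta,$$

where the last step uses $L-a_k\le q(I\setminus A)$ and (4.4). This proves the claim. The statement about (0.1) follows from $D(\mu_n,\mu)\le\varepsilon_n$ and $D(\mu,\mu_n)\le\varepsilon_n'$. $\square$
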